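\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\mH}{\mathcal{H}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\pb}[1]{\left\{#1\right\}}

\title{Non-Projectable and Integrable Strings\\ in Ho\v{r}ava-Lifshitz Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lorentz breaking string in a Ho\v{r}ava-Lifshitz background was formulated with a projectable world-sheet lapse, an extra propagating mode and a reduced world-sheet symmetry. We show that none of these is necessary. First we find, near the preferred slicing, all Hamiltonian constraints with first spatial derivatives whose algebra closes for an arbitrary lapse. Then we construct a string in $3+1$ dimensions with full world-sheet diffeomorphism invariance, positive energy and dispersion relation $\Omega^2=k^2+\ell^2k^4$, which is the Nambu-Goto string at $\ell=0$. On every space of constant curvature it has a Lax pair, generically elliptic, and infinitely many local charges in involution. These charges define integrable strings with any positive integer dynamical exponent. Planar motion is governed by the fully anisotropic Landau-Lifshitz equation.
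\end{abstract}

\noindent\textbf{Keywords:} Bosonic String, Ho\v{r}ava-Lifshitz Background, Integrable Field Theories

\section{Introduction and Summary}\label{first}

In Ho\v{r}ava's approach to quantum gravity \cite{Horava} space-time carries a preferred foliation, and at short distances frequencies scale with wave numbers as $\Omega\sim k^z$, $z>1$. A point particle is easily adapted to such a background, because its single mass-shell constraint can be deformed at will \cite{particle}. A string has one Hamiltonian constraint at each of its points, and these have to be compatible with each other.

This problem was studied by Kluso\v{n} \cite{Kluson}, who introduced Lorentz breaking string (LBS) theories by deforming the Hamiltonian constraint of the Polyakov string. He concluded that the spatial world-sheet metric has to propagate, that only foliation preserving world-sheet diffeomorphisms survive, and that the world-sheet lapse has to be projectable. Kluso\v{n} and Panigrahi \cite{KP} generalized the construction and derived its T-duality rules. They also pointed out that projectability prevents the theory from reducing to the ordinary string in the infrared.

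There are several related constructions. Magueijo and Smolin \cite{MS} proposed strings with deformed energy-momentum relations. Their proposal was re-examined in \cite{Kluson2}, where its principal case was found to give the ordinary Nambu-Goto action, and where it was suggested to look for a modified Hamiltonian constraint with a diffeomorphism invariant Lagrangian. Invariant Lagrangians with first derivatives are known for vortex lines in a medium \cite{HNP} and for area metric backgrounds \cite{area}. In flat space these Lagrangians give waves with $\Omega\propto k$, so they do not describe Lifshitz scaling.

The goal of this paper is to remove the three restrictions of \cite{Kluson}, and then to find strings with $z>1$ which keep the classical integrability of the relativistic string. Our results are the following.

\begin{enumerate}
\item Consider constraints that contain at most first spatial derivatives and can be solved for the energy. Near the preferred slicing, the first class constraint surfaces are in one-to-one correspondence with energy densities on that slicing. They are given explicitly by (\ref{sol}), in any dimension and any background. In particular, every constraint of \cite{Kluson} has exactly one non-projectable completion.

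\item In $3+1$ dimensions let $e$ be the unit tangent of the string and $p$ its momentum density. The Hamiltonian
\begin{equation}\label{Hintro}
H=\frac12\int d\sigma\Big(\big|\partial_\sigma x+p+\ell\,e\times\nabla_\sigma e\big|
+\big|\partial_\sigma x+p-\ell\,e\times\nabla_\sigma e\big|\Big)
\end{equation}
follows from an action with full world-sheet diffeomorphism invariance. Only the two transverse modes propagate, $z=2$, and $\ell=0$ is the Nambu-Goto string. On $\mathbb{R}^3$, $S^3$ and $H^3$ this theory has a Lax pair and infinitely many independent local charges in involution.

\item Linear combinations of these charges, with $\ell\geq0$, give integrable strings for every integer $z\geq1$.

\item Planar motion under (\ref{Hintro}) obeys the XYZ Landau-Lifshitz equation. The two anisotropies are $\ell^{-2}$ and the curvature of space.
\end{enumerate}

Let us say which ingredients are known. The existence part of the first result is an explicit form of the parametrization of Dirac and Kucha\v{r} \cite{Dirac}, and similar constraints and characteristic flows occur for $T\bar T$ deformations \cite{TT}. What we add there is the closed formula for LBS theories and the proof that there are no other solutions. Our main result is the second one, and we have not found the model (\ref{Hintro}) in the literature. At $\ell=0$ its integrable structure reduces to that of the relativistic string \cite{PZM}, and in the planar sector to that of the Landau-Lifshitz equation \cite{Sklyanin}. We obtain the charges by the standard expansion at the poles of the Lax connection \cite{FT}, and we use the kinematics of curves familiar from vortex filaments \cite{filament}. The closest integrable systems known to us are the elliptic $1+1$ Gaudin models \cite{Zotov}. They have a Lie-Poisson bracket instead of the canonical bracket of a string, and we have not determined whether some transformation relates them to (\ref{Hintro}).

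We should stress that the analysis is classical and treats the string as a probe without cusps. By an integrable Hamiltonian we mean one that belongs to an infinite family of independent local charges in involution. We do not address the completeness of this family.

In section \ref{second} we recall the projectable string and isolate the obstruction to closure. In section \ref{third} we solve the closure condition and write covariant actions with higher spatial derivatives. Section \ref{fourth} contains the proof of integrability.

\section{Projectable String in Ho\v{r}ava-Lifshitz Background}\label{second}

In this section we review the constraints of \cite{Kluson,KP} and bring them to a convenient form. The background is
\begin{equation}
ds^2=-N^2dt^2+h_{ij}(dx^i+N^idt)(dx^j+N^jdt)\ ,\qquad i,j=1,\dots,D\ ,
\end{equation}
where $N$, $N^i$ and $h_{ij}$ may depend on $t$ and $x$. We set $2\pi\alpha'=1$, denote $\partial_\sigma$ by a prime, and contract spatial indices with $h_{ij}$. Let $\omega$ be the spatial world-sheet metric and $\pi^\omega$ its momentum. The LBS constraints are
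\begin{align}
\mH_\tau&=-\frac{(p_t-N^ip_i)^2}{2N^2\sqrt\omega}+\frac12\omega^{3/2}(\pi^\omega)^2
+\sqrt\omega\,F\Big(\frac{p^2+x'^2}{2\omega}\Big)\ ,\label{LBS}\\
\mH_\sigma&=p_tt'+p_ix'^i-2\omega(\pi^\omega)'-\omega'\pi^\omega\ ,
\end{align}
with an arbitrary function $F$. As in \cite{KP} we allow $t$ to depend on $\sigma$.

The variables
\begin{equation}
\chi=-2\sqrt\omega\,\pi^\omega\ ,\qquad p_\chi=\sqrt\omega
\end{equation}
are canonically conjugate, and $p_\chi\chi'=-2\omega(\pi^\omega)'-\omega'\pi^\omega$. A propagating $\omega$ is therefore just one more coordinate of the string. We write $y^A=(x^i,\chi)$, or $y^A=x^i$ if this mode is absent, and put
\begin{equation}
\theta=t'\ ,\qquad q^A=y'^A\ ,\qquad \mH_\sigma=p_t\theta+p\cdot q\ .
\end{equation}
On the branch of positive energy (\ref{LBS}) is equivalent to
\begin{equation}\label{EF}
p_t-N^ip_i+N\mE_F\approx0\ ,\qquad
\mE_F=p_\chi\sqrt{\frac{\chi^2}{4}+2F\Big(\frac{p_ip^i+x'^2}{2p_\chi^2}\Big)}\ .
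\end{equation}
This is a special case of
\begin{equation}\label{C}
\mC=p_t+w(t,y;\theta,q,p)\approx0\ ,
\end{equation}
where $w$ is smooth and positively homogeneous of degree one in $(\theta,q,p)$. Homogeneity says that $\mC$ is a density on the string. We always work away from $(q,p)=0$.

Let $\bT_S(f)=\int d\sigma f\mH_\sigma$ and $\bT_T(f)=\int d\sigma f\mC$. Since $\bT_S$ generates reparametrizations of $\sigma$,
\begin{equation}\label{kinalg}
\pb{\bT_S(f),\bT_S(g)}=\bT_S(fg'-gf')\ ,\qquad
\pb{\bT_S(f),\bT_T(g)}=\bT_T(fg')\ .
\end{equation}
In the remaining bracket all terms without a derivative of $f$ or $g$ cancel by antisymmetry, and we are left with
\begin{equation}\label{Delta}
\pb{\bT_T(f),\bT_T(g)}=\int d\sigma\,(fg'-gf')\,\Delta\ ,\qquad
\Delta=w_\theta+w_q\cdot w_p\ ,
\end{equation}
where subscripts on $w$ denote partial derivatives. We say that the algebra closes if $\Delta=0$ wherever $\mC=\mH_\sigma=0$.

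For (\ref{EF}) we have $w_\theta=0$ and, with $F_1$ the first derivative of $F$,
\begin{equation}
\Delta=\frac{N^2F_1^2}{\mE_F^2}\,p_ix'^i-\frac{NF_1}{\mE_F}\,N_ix'^i\ .
\end{equation}
These are the two terms that led to projectability in \cite{Kluson}. Formula (\ref{Delta}) suggests another remedy: they can be cancelled by a suitable dependence on $\theta$.

\section{Non-Projectable Lorentz Breaking String Theory}\label{third}

\subsection{Hamiltonian Constraints with Closed Algebra}

Let $E(t,y;q,p)$ be any smooth function, positively homogeneous of degree one in $(q,p)$. Define $w$ in terms of auxiliary variables $(q_0,p_0)$ by
\begin{equation}\label{sol}
q=q_0+\theta E_p\ ,\qquad p=p_0+\theta E_q\ ,\qquad w=E+\theta\,E_p\cdot E_q\ ,
\end{equation}
where $E$ and its derivatives are evaluated at $(q_0,p_0)$. We will prove the following statement.

\medskip
\noindent\emph{Near $\theta=0$, equations (\ref{sol}) define a constraint (\ref{C}) with $w|_{\theta=0}=E$ and $\pb{\bT_T(f),\bT_T(g)}=0$ for all $f,g$. Conversely, if the algebra of $\hat\mC=p_t+\hat w$ closes and $\hat w=E$ at $\theta=p\cdot q=0$, then the surfaces $\hat\mC=\mH_\sigma=0$ and $\mC=\mH_\sigma=0$ coincide near $\theta=0$.}
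\medskip

Since $\Delta$ contains no derivatives with respect to $t$ and $y$, we keep these fixed. At $\theta=0$ the map $(q_0,p_0)\mapsto(q,p)$ is the identity, so it is locally invertible for small $\theta$. The resulting $w$ is homogeneous because $E_p$ and $E_q$ have degree zero. Differentiating (\ref{sol}) we obtain
\begin{equation}
E_q\cdot dq+E_p\cdot dp=dE+2E_p\cdot E_q\,d\theta+\theta\,d(E_p\cdot E_q)
=dw+E_p\cdot E_q\,d\theta\ .
\end{equation}
Hence $w_q=E_q$, $w_p=E_p$ and $w_\theta=-E_p\cdot E_q$, so that $\Delta=0$ identically. This proves the first part.

For the converse we collect the variables into a vector $Z=(\theta,q;p_t,p)$, and we raise indices with the constant metric $\langle Z,Z\rangle=2\mH_\sigma$. Euler's identity and (\ref{sol}) give $\mH_\sigma=p_0\cdot q_0$ when $\mC=0$. The surface $\Sigma=\{\mC=\mH_\sigma=0\}$ therefore consists of the points
\begin{equation}\label{ruled}
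Z=Z_0+\theta\,\Gamma_0\ ,\qquad Z_0=(0,q_0;-E,p_0)\ ,\qquad
\Gamma_0=(1,E_p;-E_p\cdot E_q,E_q)\ ,
\end{equation}
with $p_0\cdot q_0=0$. Now let $\Gamma=\mathrm{grad}\,\hat\mC=(1,\hat w_p;\hat w_\theta,\hat w_q)$. We have
\begin{equation}
\mathrm{grad}\,\mH_\sigma=Z\ ,\qquad \langle\Gamma,Z\rangle=\hat\mC\ ,\qquad
\langle\Gamma,\Gamma\rangle=2\hat\Delta\ .
\end{equation}
Near $\theta=0$ the vectors $Z$ and $\Gamma$ are independent. Thus $\hat\Sigma=\{\hat\mC=\mH_\sigma=0\}$ is smooth, and closure means that $\hat\Delta=\mu_1\mH_\sigma+\mu_2\hat\mC$ with smooth $\mu_1,\mu_2$. It follows that $\Gamma$ is tangent to $\hat\Sigma$. Its integral curves are parametrized by $\theta$, they fill $\hat\Sigma$ near $\theta=0$, and they obey
\begin{equation}
\frac{d^2Z}{d\theta^2}=\mathrm{grad}\,\hat\Delta=\mu_1Z+\mu_2\frac{dZ}{d\theta}\ .
\end{equation}
Along a given curve this is a linear equation with scalar coefficients. The curve therefore stays in the plane spanned by its initial point $Z_0$ and by $\Gamma(Z_0)$.

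By assumption $\hat w|_{\theta=0}=E+\mu_3\,p\cdot q$ for some smooth $\mu_3$. At $Z_0$ this gives $\hat w_p=E_p+\mu_3q_0$ and $\hat w_q=E_q+\mu_3p_0$, and then $\hat\Delta=0$ gives $\hat w_\theta=-E_p\cdot E_q-\mu_3E$. In other words $\Gamma(Z_0)=\Gamma_0+\mu_3Z_0$. Comparing first components, we see that the curve has the form $r(\theta)Z_0+\theta\Gamma_0$ with $r(0)=1$. The positive factor $r$ can be absorbed into $(q_0,p_0)$ without changing $\Gamma_0$. So $\hat\Sigma$ lies in the surface (\ref{ruled}). Both are smooth and have the same dimension, which completes the proof.

The Hamiltonian $\bT_T(n_\tau)+\bT_S(n^\sigma)$ now preserves the constraints for arbitrary $n_\tau(\tau,\sigma)$ and $n^\sigma(\tau,\sigma)$. On solutions, a general world-sheet diffeomorphism with parameters $\epsilon^\tau(\tau,\sigma)$, $\epsilon^\sigma(\tau,\sigma)$ is generated by $\bT_T(n_\tau\epsilon^\tau)+\bT_S(\epsilon^\sigma+n^\sigma\epsilon^\tau)$.

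\subsection{Target Space Symmetries and Examples}

Let $E=N\mE-N^ip_i$, where $\mE$ is a scalar built with $h_{ij}$. Put $V^i=x'^i+N^it'$ and $V^\chi=\chi'$. Then (\ref{sol}) and $\mC=0$ become
\begin{equation}\label{cov}
V=q_0+Nt'\,\mE_p\ ,\qquad p=p_0+Nt'\,\mE_q\ ,\qquad
-\frac{p_t-N^ip_i}{N}=\mE+Nt'\,\mE_p\cdot\mE_q\ .
\end{equation}
Under foliation preserving diffeomorphisms of the target space $V^i$ is a vector, $p_i$ is a covector, and $Nt'$ and $(p_t-N^ip_i)/N$ are scalars. So (\ref{cov}) is covariant.

As the first example take $\mE=\mE_F$. Then (\ref{cov}) agrees with (\ref{LBS}) whenever $t'=0$, which is the case considered in \cite{Kluson}, and it is the only extension to $t'\neq0$ with a closed algebra. To first order $w=E-\theta E_p\cdot E_q$, so the missing term is $t'$ times the energy flux along the string. The same construction applies to the constraint with two arbitrary functions given in \cite{Kluson}.

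As the second example we drop $\omega$ altogether. On $p\cdot q=0$ the general $O(D)$ invariant energy is
\begin{equation}\label{onefn}
\mE=|q|\,\varepsilon_0(p^2/q^2)\ ,
\end{equation}
with one free function $\varepsilon_0$. This is the Hamiltonian counterpart of the Lagrangians of \cite{HNP}. For $\mE=\sqrt{q^2+p^2}$ we can eliminate $q_0,p_0$ from (\ref{cov}), using $p_0\cdot q_0=0$. The result is the Polyakov constraint
\begin{equation}
-\frac{(p_t-N^ip_i)^2}{N^2}+p^2-N^2t'^2+V^2=0\ .
\end{equation}
A generic $\varepsilon_0$ breaks Lorentz invariance. However, expanding (\ref{onefn}) around a straight string in flat space gives $\Omega^2=2\varepsilon_0(0)\varepsilon_0'(0)k^2$. Without extra modes, $z>1$ thus requires higher spatial derivatives.

\subsection{Lifshitz String Action}

Consider a world-sheet on which $dt\neq0$, and define
\begin{equation}
\hat\partial=\partial_\tau t\,\partial_\sigma-\partial_\sigma t\,\partial_\tau\ ,\qquad
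Q=|\hat\partial x|\ ,\qquad \partial_s=Q^{-1}\hat\partial\ ,\qquad
e=\partial_sx\ ,\qquad \kappa=\nabla_se\ .
\end{equation}
Since $\hat\partial t=0$, the derivative $\partial_s$ acts along the intersection of the world-sheet with a leaf, and $\nabla$ is the Levi-Civita connection of that leaf. The part of the one-form $dx^i+N^idt$ orthogonal to $e$ annihilates $\hat\partial$. It is therefore equal to $Nv^idt$, which defines the normal velocity $v$. We introduce a spatial vector $\rho$ with $\rho\cdot e=0$ and take
\begin{equation}\label{action}
S=\int d\tau d\sigma\,NQ\,\big[\rho\cdot v-\varepsilon(e,\rho,\kappa,\nabla_s\rho,\nabla_s\kappa,\dots)\big]\ ,
\end{equation}
where $\varepsilon$ is a spatial scalar.

Under any orientation preserving change of $(\tau,\sigma)$ the operator $\hat\partial$ is multiplied by the Jacobian. Hence $d\tau d\sigma\,Q$ and $\partial_s$ are invariant, and so is $S$. Under the target space symmetries $N\hat\partial$ and $Ndt$ are invariant, while $e$, $\kappa$ and $v$ are vectors. So $S$ has these symmetries too.

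All fields are world-sheet scalars, including the multiplier that imposes $\rho\cdot e=0$. The Noether identity then expresses $(\delta S/\delta t)\,dt$ through the other equations of motion. Consequently no equation is lost in the gauge $t=\tau$. This is the difference from projectability, which discards the local Hamiltonian constraint. In this gauge, with $p=Q\rho$,
\begin{equation}\label{gf}
S=\int d\tau d\sigma\,\big[p_i(\partial_\tau x^i+N^i)-NQ\varepsilon-n^\sigma p_ix'^i\big]\ ,\qquad Q=|x'|\ .
\end{equation}
This action is of first order in time and describes $D-1$ modes. In gauges with $t'\neq0$ the operator $\partial_s$ contains $\partial_\tau$, so that the higher derivative theories lie outside the class (\ref{C}). We study them in the form (\ref{gf}).

For $D=3$ we now choose
\begin{equation}\label{eps}
\varepsilon=\frac12\,|e+\rho+\ell\,e\times\kappa|+\frac12\,|e+\rho-\ell\,e\times\kappa|\ ,\qquad\ell\geq0\ .
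\end{equation}
It is invariant under reflections and under $\rho\to-\rho$. By the triangle inequality $\varepsilon\geq\sqrt{1+\rho^2}$, and the difference is of order $\ell^2\kappa^2$. At $\ell=0$ the elimination of $\rho$ gives $S=-\int d\tau d\sigma\, NQ\sqrt{1-v^2}$. This is the Nambu-Goto action with its full gauge symmetry, so the infrared difficulty noted in \cite{KP} is absent.

\section{Hamiltonian Formalism and Integrability of Lifshitz String}\label{fourth}

From now on $D=3$, $N=1$, $N^i=0$, and $h_{ij}$ is a static metric of constant sectional curvature $K$, of either sign or zero. The string is closed, or else boundary terms are assumed to vanish. The Hamiltonian of (\ref{gf}), (\ref{eps}) is (\ref{Hintro}), with the constraint $p\cdot x'=0$.

\subsection{Equations of Motion}

We use the notation
\begin{equation}
x'=Qe\ ,\qquad J=e\times\ ,\qquad c=J\nabla_\sigma e\ .
\end{equation}
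On normal vectors $J$ is antisymmetric and $J^2=-1$, so that $\nabla_\sigma e=-Jc$. Let $\mD$ be the connection that annihilates $e$ and acts on normal vectors as the normal part of $\nabla$. It preserves scalar and vector products. Without a subscript $\mD$ means $\mD_\sigma$.

Consider a normal variation $\delta x$. From $\nabla_\delta x'=\nabla_\sigma\delta x$ we get $\delta Q=-\delta x\cdot\nabla_\sigma e$ and $\nabla_\delta e=Q^{-1}\mD\delta x$. For any vector $\psi$ we also have $[\nabla_\delta,\nabla_\sigma]\psi=K\big((x'\cdot\psi)\delta x-(\delta x\cdot\psi)x'\big)$. Applying this to $e$ and to normal vectors we find
\begin{equation}\label{kin}
\delta Q=Jc\cdot\delta x\ ,\qquad
\mD_\delta c=J\Big(\mD\frac{\mD\delta x}{Q}+KQ\,\delta x\Big)\ ,\qquad
[\mD_\delta,\mD_\sigma]=\frac{c\cdot\mD\delta x}{Q}\,J\ .
\end{equation}
Tangential variations are gauge transformations. For a reparametrization invariant functional we write $\delta A=\int d\sigma(A_x\cdot\delta x+A_p\cdot\mD_\delta p)$ with normal vectors $A_x,A_p$. On normal variations the symplectic form involves only the normal part $\mD_\delta p$ of $\nabla_\delta p$. The bracket on the constraint surface is therefore
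\begin{equation}\label{PB}
\{A,\tilde A\}=\int d\sigma\,(A_x\cdot\tilde A_p-A_p\cdot\tilde A_x)\ .
\end{equation}

Let $E_\pm=|x'+p\pm\ell c|=\sqrt{Q^2+|p\pm\ell c|^2}$. We define scalars $T,W$ and normal vectors $v,u,a,b$ by
\begin{equation}\label{unit}
\frac{x'+p\pm\ell c}{E_\pm}=(T\pm W)e+(v\pm u)\ ,\qquad
a=\frac{\mD v}{Q}\ ,\qquad b=\frac{\mD u}{Q}\ .
\end{equation}
Then $Q(v\pm u)=(T\pm W)(p\pm\ell c)$, and in particular $J(v\pm u)\cdot(p\pm\ell c)=0$. Moreover, each of the unit vectors (\ref{unit}) is orthogonal to its $\mD$ derivative. Sums and differences of these three pairs of relations read
\begin{align}
Qv&=Tp+\ell Wc\ , & Qu&=Wp+\ell Tc\ ,\label{id1}\\
Jv\cdot p+\ell Ju\cdot c&=0\ , & Ju\cdot p+\ell Jv\cdot c&=0\ ,\label{id2}\\
T'+a\cdot p+\ell\,b\cdot c&=0\ , & W'+b\cdot p+\ell\,a\cdot c&=0\ .\label{id3}
\end{align}

The variation of $H=\frac12\int d\sigma(E_++E_-)$ is $\int d\sigma(T\delta Q+v\cdot\mD_\delta p+\ell u\cdot\mD_\delta c)$. We insert (\ref{kin}) and integrate by parts twice. Choosing the shift so that the motion is normal, we obtain
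\begin{equation}\label{eom}
\partial_\tau x=v\ ,\qquad \mD_\tau p=J(\ell\,\mD b+\ell KQu-Tc)\ .
\end{equation}
By (\ref{kin}) the first equation implies
\begin{equation}\label{eom2}
\partial_\tau Q=Jc\cdot v\ ,\qquad \mD_\tau c=J(\mD a+KQv)\ ,\qquad
[\mD_\tau,\mD_\sigma]=(a\cdot c)J\ .
\end{equation}
For a small displacement $\phi$ of a straight string in flat space we have $Q=T=1$, $v=p$, $u=\ell c$ and $c=J\phi''$. Then $\partial_\tau^2\phi=\phi''-\ell^2\phi''''$, so both polarizations have $\Omega^2=k^2+\ell^2k^4$.

\subsection{Lax Connection}

Let $(\alpha,\beta,\gamma)$ be a point of the curve
\begin{equation}\label{curve}
\alpha^2-\beta^2=K\ ,\qquad \gamma^2-\ell^2\beta^2=1\ ,
\end{equation}
which has genus one when $K\ell^2\neq0,1$. We define
\begin{align}
U&=\alpha Qe+U_\perp\ , & U_\perp&=\beta p+\gamma c\ ,\label{U}\\
M&=M_0e+M_\perp\ , & M_0&=\beta\gamma T+\ell\beta^2W\ ,\qquad
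M_\perp=\alpha(\gamma v+\ell\beta u)+J(\gamma a+\ell\beta b)\ .
\end{align}
We now show that \emph{the operators $\mD_\tau+M\times$ and $\mD_\sigma+U\times$ commute at every point of (\ref{curve}) when the equations of motion hold.}

Their commutator is $\Phi\times$, where
\begin{equation}
\Phi=(a\cdot c)e+\mD_\tau U-\mD M+M\times U\ ,\qquad
M\times U=M_0JU_\perp-\alpha QJM_\perp+(JM_\perp\cdot U_\perp)e\ .
\end{equation}
The normal part of $\Phi$ is the sum of the four terms
\begin{align*}
\mD_\tau U_\perp&=J\mD(\gamma a+\ell\beta b)+KQJ(\gamma v+\ell\beta u)-\beta TJc\ ,\\
-\mD M_\perp&=-\alpha Q(\gamma a+\ell\beta b)-J\mD(\gamma a+\ell\beta b)\ ,\\
-\alpha QJM_\perp&=-\alpha^2QJ(\gamma v+\ell\beta u)+\alpha Q(\gamma a+\ell\beta b)\ ,\\
M_0JU_\perp&=(\beta\gamma T+\ell\beta^2W)J(\beta p+\gamma c)\ .
\end{align*}
All terms with $a$ and $b$ cancel. Using (\ref{curve}), the rest is
\begin{equation}
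\Phi_\perp=\beta^2J\big[\gamma(Tp+\ell Wc-Qv)+\ell\beta(Wp+\ell Tc-Qu)\big]\ ,
\end{equation}
which vanishes by (\ref{id1}). The tangential part is
\begin{align}
e\cdot\Phi={}&a\cdot c+\alpha Jc\cdot v-M_0'
+\big[\alpha J(\gamma v+\ell\beta u)-\gamma a-\ell\beta b\big]\cdot(\beta p+\gamma c)\nonumber\\
={}&\alpha\beta\gamma\,(Jv\cdot p+\ell Ju\cdot c)+\ell\alpha\beta^2(Ju\cdot p+\ell Jv\cdot c)\nonumber\\
&-\beta\gamma\,(T'+a\cdot p+\ell\,b\cdot c)-\ell\beta^2(W'+b\cdot p+\ell\,a\cdot c)\ ,
\end{align}
which vanishes by (\ref{id2}) and (\ref{id3}).

The same calculation gives a converse. Off shell, the equations for $[\mD_\tau,\mD_\sigma]$ and $\partial_\tau Q$ enter the tangential part of the curvature with coefficients $1$ and $\alpha$. The equations for $\mD_\tau p$ and $\mD_\tau c$ enter the normal part with coefficients $\beta$ and $\gamma$. Flatness on the whole curve is therefore equivalent to these four equations.

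\subsection{Algebra of Conserved Charges}

We expand (\ref{curve}) in $1/\alpha$ on the two branches
\begin{equation}\label{branch}
\beta=\pm\alpha\sqrt{1-K/\alpha^2}\ ,\qquad
\gamma=\ell\alpha\sqrt{1+(\ell^{-2}-K)/\alpha^2}\ .
\end{equation}
For $\ell=0$ we take $\gamma=1$ instead. In both cases $U=\alpha U_1+O(1)$ and $\partial_\alpha U=U_1+O(\alpha^{-2})$, where $U_1=x'\pm p+\ell c$ has length $E_\pm>0$.

There is a unique formal series $\xi=\sum_{n\geq0}\alpha^{-n}\xi_n$ such that
\begin{equation}\label{xi}
\mD\xi+U\times\xi=0\ ,\qquad \xi\cdot\xi=1\ ,\qquad \xi_0=U_1/E_\pm\ .
\end{equation}
Indeed, suppose that the sum up to $\xi_n$ has unit norm up to $O(\alpha^{-n-1})$ and leaves the remainder $\alpha^{-n}r_n+\dots$ in the first equation. This is true for $n=0$. The scalar product of the remainder with the sum is half the derivative of the squared norm, so $r_n\cdot U_1=0$. Then $U_1\times\xi_{n+1}=-r_n$ fixes the part of $\xi_{n+1}$ orthogonal to $U_1$, and the normalization fixes the rest. No integration is involved, so every $\xi_n$ is local.

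On each branch we define the generating function
\begin{equation}\label{G}
G_\pm(\alpha)=\int d\sigma\,\xi\cdot\partial_\alpha U=\int d\sigma\,E_\pm+O(\alpha^{-2})\ ,
\end{equation}
where we used $\xi_1\cdot\xi_0=0$. Its coefficients are local and reparametrization invariant. We now prove that \emph{all coefficients of $G_+$ and $G_-$ Poisson commute with each other.} Since $H$ is the mean of the two leading coefficients, they are then all conserved.

As the first step we compute the gradient of $G_\pm$. Put $\bar\delta U=\mD_\delta U+Q^{-1}(c\cdot\mD\delta x)e$. Differentiating (\ref{xi}) and using the last formula in (\ref{kin}) we get
\[
(\mD+U\times)\mD_\delta\xi=\xi\times\bar\delta U\ ,\qquad
(\mD+U\times)\partial_\alpha\xi=\xi\times\partial_\alpha U\ .
\]
These imply
\begin{equation}
\partial_\sigma\big[\xi\cdot(\mD_\delta\xi\times\partial_\alpha\xi)\big]
=\mD_\delta\xi\cdot\partial_\alpha U-\partial_\alpha\xi\cdot\bar\delta U\ ,
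\end{equation}
and therefore $\delta G_\pm=\partial_\alpha\int d\sigma\,\xi\cdot\bar\delta U$. Write $\xi=\zeta e+\eta$ with $\eta$ normal. Equation (\ref{xi}) becomes
\begin{equation}\label{comp}
\zeta'=-JU_\perp\cdot\eta\ ,\qquad \mD\eta=\zeta JU_\perp-\alpha QJ\eta\ .
\end{equation}
In particular
\begin{equation}
\gamma J\mD\eta+\zeta c=\alpha\gamma Q\eta-\beta\zeta Y\ ,\qquad Y=\gamma p+\ell^2\beta c\ .
\end{equation}
With this relation, (\ref{kin}) and one integration by parts we find $(G_\pm)_p=\partial_\alpha P$ and $(G_\pm)_x=\partial_\alpha X$, where $P=\beta\eta$ and
\begin{equation}\label{X}
\int d\sigma\,X\cdot\delta x=\int d\sigma\Big[(\alpha\zeta Jc-\gamma KQJ\eta)\cdot\delta x
+\Big(\alpha\gamma\eta-\frac{\beta\zeta}{Q}Y\Big)\cdot\mD\delta x\Big]\ .
\end{equation}

As the second step we take another spectral parameter $\tilde\alpha$, on either branch, and mark the corresponding quantities by a tilde. Setting $\delta x=\tilde P$ in (\ref{X}) and using (\ref{comp}) for $\mD\tilde\eta$ we obtain $\int d\sigma X\cdot\tilde P=\int d\sigma\,\mathcal{I}$, with
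\begin{equation}
\mathcal{I}=\tilde\beta\Big[\gamma(\alpha\tilde\alpha-K)Q\,J\eta\cdot\tilde\eta
+\alpha\gamma\tilde\zeta\,J\tilde U_\perp\cdot\eta
+\zeta\,J(\alpha c-\tilde\alpha\beta Y)\cdot\tilde\eta
-\frac{\beta\zeta\tilde\zeta}{Q}\,Y\cdot J\tilde U_\perp\Big]\ .
\end{equation}
Let $\tilde{\mathcal{I}}$ be the same expression with the two parameters exchanged. The last term is symmetric under this exchange, because $Y\cdot J\tilde U_\perp=(\gamma\tilde\gamma-\ell^2\beta\tilde\beta)\,p\cdot Jc$. With
\[
\lambda=\beta\tilde\gamma+\tilde\beta\gamma\ ,\qquad \mu=\gamma\tilde\gamma+\ell^2\beta\tilde\beta
\]
we therefore have
\begin{equation}\label{II}
\mathcal{I}-\tilde{\mathcal{I}}=\lambda(\alpha\tilde\alpha-K)Q\,J\eta\cdot\tilde\eta
+\zeta\,JB\cdot\tilde\eta-\tilde\zeta\,J\tilde B\cdot\eta\ ,\qquad
B=-\tilde\alpha\beta\lambda\,p+(\alpha\tilde\beta-\tilde\alpha\beta\mu)\,c\ .
\end{equation}
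The vector $B$ obeys
\begin{equation}\label{B}
(\tilde\alpha-\alpha)B=\lambda\big[(\alpha\tilde\alpha-K)U_\perp-\beta\tilde\beta\,\tilde U_\perp\big]\ .
\end{equation}
For the coefficient of $p$ this is just $\tilde\alpha^2=\tilde\beta^2+K$. For the coefficient of $c$ we use three consequences of (\ref{curve}),
\[
\alpha\tilde\alpha-K=\alpha(\tilde\alpha-\alpha)+\beta^2\ ,\qquad
\lambda(\beta\gamma-\tilde\beta\tilde\gamma)=(\alpha^2-\tilde\alpha^2)\mu\ ,\qquad
\gamma\lambda-\beta\mu=\tilde\beta\ .
\]
The first two turn this coefficient on the right side of (\ref{B}) into $(\tilde\alpha-\alpha)[\alpha\gamma\lambda-(\alpha+\tilde\alpha)\beta\mu]$, and the third shows that it agrees with the left side.

As the final step we note that (\ref{comp}) gives
\begin{align*}
(\zeta\tilde\zeta)'&=-\tilde\zeta\,JU_\perp\cdot\eta-\zeta\,J\tilde U_\perp\cdot\tilde\eta\ ,\\
(\eta\cdot\tilde\eta)'&=(\tilde\alpha-\alpha)Q\,J\eta\cdot\tilde\eta
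+\zeta\,JU_\perp\cdot\tilde\eta+\tilde\zeta\,J\tilde U_\perp\cdot\eta\ .
\end{align*}
Comparing with (\ref{II}), (\ref{B}) and the exchanged version of (\ref{B}) we arrive at
\begin{equation}
(\tilde\alpha-\alpha)(\mathcal{I}-\tilde{\mathcal{I}})
=\lambda\,\partial_\sigma\big[\beta\tilde\beta\,\zeta\tilde\zeta+(\alpha\tilde\alpha-K)\,\eta\cdot\tilde\eta\big]\ .
\end{equation}
Formal Laurent series in $1/\alpha$ and $1/\tilde\alpha$ have no zero divisors, so $\int d\sigma(X\cdot\tilde P-P\cdot\tilde X)=0$. Applying $\partial_\alpha\partial_{\tilde\alpha}$ and using (\ref{PB}) we conclude that
\begin{equation}\label{inv}
\pb{G_\pm(\alpha),G_\pm(\tilde\alpha)}=0\ ,\qquad \pb{G_+(\alpha),G_-(\tilde\alpha)}=0\ .
\end{equation}

\subsection{Strings with Arbitrary Dynamical Exponent}

It remains to show that infinitely many of the charges are independent. We define $I_n$ by
\begin{equation}
\frac12(G_++G_-)=H-\sum_{n\geq2}(n-1)\,\alpha^{-n}I_n
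\end{equation}
and evaluate them to second order on a small localized displacement $\phi$ of a geodesic at rest. Let $\sigma$ be the arc length of the geodesic. We identify its normal plane with $\mathbb{C}$ by a parallel frame, so that $J=i$. Then
\[
c=i(\phi''+K\phi)+\dots\ ,\qquad Q=1+\tfrac12\big(|\phi'|^2-K|\phi|^2\big)+\dots\ ,\qquad
\zeta=1-\tfrac12|\eta|^2+\dots\ .
\]
For the Fourier mode $e^{ik\sigma}$ put $\nu=k^2-K$. To first order (\ref{comp}) gives
\[
\eta_k=\frac{U_k}{\alpha+k}\ ,\qquad U_k=\beta p_k-i\gamma\nu\phi_k\ .
\]
The functional $G_\pm=\int d\sigma(Q\zeta+\eta\cdot\partial_\alpha U_\perp)$ has no linear term, and its quadratic term is
\begin{equation}
G_\pm^{(2)}=\frac12\int\frac{dk}{2\pi}\Big[\nu|\phi_k|^2+\partial_\alpha\frac{|U_k|^2}{\alpha+k}\Big]\ .
\end{equation}
Averaging over the sign of $\beta$ replaces $|U_k|^2$ by $\beta^2(|p_k|^2+\ell^2\nu^2|\phi_k|^2)+\nu^2|\phi_k|^2$. Since $\partial_\alpha[\beta^2/(\alpha+k)]=1-\nu/(\alpha+k)^2$, we get
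\begin{equation}
\frac12\big(G_+^{(2)}+G_-^{(2)}\big)=\int\frac{dk}{2\pi}\,h_k\Big[1-\frac{\nu}{(\alpha+k)^2}\Big]\ ,\qquad
h_k=\frac12\Big(|p_k|^2+(\nu+\ell^2\nu^2)|\phi_k|^2\Big)\ .
\end{equation}
In other words
\begin{equation}\label{quad}
H^{(2)}=\int\frac{dk}{2\pi}\,h_k\ ,\qquad
I_n^{(2)}=\int\frac{dk}{2\pi}\,\nu\,(-k)^{n-2}h_k\ .
\end{equation}
The weights are polynomials in $k$ of different degrees, so the charges $H,I_2,I_3,\dots$ are independent.

Now let $R$ be any real polynomial with $R(0)=1$. There are unique constants $R_j$ such that $R(\nu)=1+\nu\sum_{j\geq1}R_jk^{2j-2}$. We take as a new Hamiltonian
\begin{equation}
H_R=H+\sum_{j\geq1}R_j\,I_{2j}\ .
\end{equation}
Its density is $Q$ times a function of $e$, $\rho$, $\kappa$ and finitely many arc length derivatives. It therefore comes from a fully diffeomorphism invariant action (\ref{action}). By (\ref{inv}) it commutes with all the charges, and by (\ref{quad}) its small oscillations obey
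\begin{equation}\label{disp}
\Omega^2=R(\nu)^2\,(\nu+\ell^2\nu^2)\ ,\qquad \nu=k^2-K\ .
\end{equation}
The dynamical exponent is $z=2\deg R+2$ for $\ell>0$ and $z=2\deg R+1$ for $\ell=0$. Thus \emph{every integer $z\geq1$ is realized by an integrable string.} The odd values use only the charges of the relativistic string, while the even values need the deformation (\ref{eps}).

In flat space $\xi=\xi_0$ when $c=0$ and $\rho$ is constant, and the densities of all $I_n$ then vanish. Hence $H_R$ differs from the Nambu-Goto Hamiltonian only by higher derivative terms. We have shown positivity of the full non-linear energy only for $R=1$.

\subsection{Planar Motion and Landau-Lifshitz Equation}

Finally we return to $H$ with $\ell>0$. Let the string lie in a totally geodesic surface, with $p$ tangent to that surface. Let $e_2$ be the unit normal of the string within the surface, so that $\mD e_2=0$. Then $p$ points along $e_2$ and $c$ along $Je_2$, and we denote their components by the same letters. Equations (\ref{eom}) preserve these conditions. We have $E_+=E_-\equiv E$, and after the elimination of $\rho$ the action is
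\begin{equation}
S=-\int d\tau d\sigma\,Q\sqrt{1-v^2}\sqrt{1+\ell^2\kappa^2}\ .
\end{equation}

Introduce the unit vector $\bs=(s_1,s_2,s_3)=(Q,p,\ell c)/E$. Then $T=s_1$, $W=0$, $v=s_2e_2$ and $u=s_3Je_2$. With the shift restored, (\ref{eom}) and (\ref{eom2}) read
\begin{align}
\partial_\tau Q&=-cs_2+(n^\sigma Q)'\ ,\nonumber\\
\partial_\tau p&=cs_1-\ell KQs_3+(n^\sigma p-\ell s_3'/Q)'\ ,\label{planar}\\
\partial_\tau c&=KQs_2+(n^\sigma c+s_2'/Q)'\ .\nonumber
\end{align}
They imply $\partial_\tau E=\big[n^\sigma E-\ell(s_2s_3'-s_3s_2')/Q\big]'$. We can therefore impose the gauge
\begin{equation}
E=1\ ,\qquad n^\sigma=\frac{\ell\,(s_2s_3'-s_3s_2')}{s_1}\ .
\end{equation}
Using $\bs\cdot\bs=1$ and $\bs\cdot\bs'=0$ we find
\[
\Big(n^\sigma s_1\,,\ n^\sigma s_2-\frac{\ell s_3'}{s_1}\,,\ n^\sigma s_3+\frac{\ell s_2'}{s_1}\Big)=\ell\,\bs\times\bs'\ ,
\]
and (\ref{planar}) becomes
\begin{equation}\label{LL}
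\partial_\tau\bs=\ell\,\bs\times(\bs''-\Lambda\bs)\ ,\qquad
\Lambda=\mathrm{diag}(K,0,\ell^{-2})\ .
\end{equation}
This is the Landau-Lifshitz equation. It is of easy-plane type in flat space and fully anisotropic for $K\ell^2\neq0,1$. Conversely, the first and third equations in (\ref{planar}) are the compatibility conditions for the moving frame of a curve on the surface. So every solution of (\ref{LL}) with $s_1>0$, in particular those given by the inverse scattering method \cite{Sklyanin,FT}, locally defines a motion of the string.\footnote{A geometric derivation of the anisotropic Landau-Lifshitz equation was asked for in \cite{Anco}, and one in terms of anisotropic space curves was proposed in \cite{Myrz}. In (\ref{LL}) the curve moves on an isotropic surface.}

To summarize, breaking the Lorentz invariance of the target space does not force a projectable lapse, a propagating world-sheet metric or a smaller world-sheet symmetry. With first derivatives, the consistent constraints near the preferred slicing are exactly those in (\ref{sol}). With higher spatial derivatives, a string in three space dimensions can have any positive integer dynamical exponent and remain classically integrable on every space of constant curvature.

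\end{document}
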